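\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\supp}{supp}
\newcommand{\one}{\mathbf{1}}

\title{On Optimal Unit-Demand Mechanisms for Uniform Valuations: Arbitrary Rectangles and More Than Two Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the revenue-optimal mechanism for selling two items to one unit-demand buyer whose valuations are uniform on $[c_1,c_1+b_1]\times[c_2,c_2+b_2]$, for all $c_1,c_2\geq0$ and $b_1,b_2>0$. Thirumulanathan, Sundaresan and Narahari solved the case $c_1=c_2$, partly by computer algebra, and conjectured that structures similar to their five suffice in general. We show that the optimal mechanism is unique and is one of two explicit candidates, chosen by an explicit test. The five structures suffice whenever the two intervals overlap, and exactly three degenerate versions of them have to be added otherwise. We also prove, for any number of items, that item pricing is optimal for uniform valuations on $\prod_i[c,c+b_i]$ whenever $0\leq c\leq\min_ib_i$. No proof relies on a computer.
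\end{abstract}

\section{Introduction}
This paper concerns a seller who holds several substitute items and faces one buyer who wants at most one of them. With a single item, a posted price is optimal \cite{Mye81}. With two items, lotteries can earn more \cite{Tha04}, and the exact optimum is known for few distributions.

Even for two independent uniform valuations, a complete solution has been available only when both items have the same minimum value. This leaves out items of different quality, such as a premium and a basic model of one product. We remove the restriction. We then show that the solution for low minimum values extends to any number of items.

\subsection{Prior work}
For an additive buyer, Daskalakis, Deckelbaum and Tzamos \cite{DDT17} developed a duality theory. With it, Thirumulanathan, Sundaresan and Narahari \cite{TRNadd} solved the uniform distribution on every rectangle in the positive quadrant. See \cite{Thi26} for recent results on nondecreasing densities in that setting.

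For a unit-demand buyer, Pavlov \cite{Pav11} reduced the two-item problem to one dimension and solved $\mathrm{Unif}[c,c+1]^2$. Wang and Tang \cite{WT14} proved that five menu items suffice on any rectangle, without computing the menu. Kash and Frongillo \cite{KF16} extended duality to this setting. The closest work to ours is \cite{TRN}. Its main theorem solves $\mathrm{Unif}[c,c+b_1]\times[c,c+b_2]$ and finds five structures, with four of its nine parts relying on Mathematica. Section~4 of that paper conjectures that similar structures arise when $c_1\neq c_2$. It proves this when $b_1\geq b_2$, $c_1\geq c_2$ and $2c_1-c_2\leq b_2$.

For more items, Haghpanah and Hartline \cite{HH15} gave sufficient conditions for a uniform price to be optimal. Hashimoto, Kuwahara and Nonaka \cite{HKN25} proved that a uniform price is optimal for independent power distributions on $[0,1]$. They also found exactly when it is optimal for $\mathrm{Unif}[c,c+1]^n$. We know of no earlier exact solution for an arbitrary number of uniform valuations with unequal interval lengths.

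\subsection{Our contributions}
\begin{enumerate}
\item[(i)] We compute the optimal mechanism on every rectangle in the positive quadrant and prove that it is unique (Theorem~\ref{thm:main}).
\item[(ii)] We settle the conjecture of \cite{TRN} by listing all the structures that occur (Corollary~\ref{cor:structures}). In the three new ones, one item is never sold outright. We also give closed-form conditions for lotteries to be absent or present (Corollary~\ref{cor:conditions}).
\item[(iii)] We prove that item pricing is the unique optimal mechanism for $\mathrm{Unif}\prod_{i=1}^n[c,c+b_i]$ when $c\leq\min_ib_i$ (Theorem~\ref{thm:n}). The case $n=2$ is parts 1(a) and 2(a) of the main theorem of \cite{TRN}.
\end{enumerate}

\subsection{Our method}
For two items we start from Pavlov's reduction and his ironing conditions, as \cite{TRN} does. That paper proposes a structure and then proves that its polynomial system has a solution in the required range. We instead take an optimal mechanism, which exists by compactness, and deduce its form. A corner of the exclusion region splits the optimality conditions into two independent halves, and each half is solved by a quadratic equation. One scalar equation then matches the halves.

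For $n$ items we check optimality separately on the demand region of each item, in the spirit of \cite{DDT17,HKN25}. The new ingredient is an induction that cuts such a region into slices, each of which is a problem of the same kind with one item fewer.

Section~\ref{sec:model} sets up the problem. Section~\ref{sec:two} solves it for two items, and Section~\ref{sec:n} treats $n$ items. Section~\ref{sec:end} lists what remains open. Supporting proofs are in the appendices.

\section{Exploring The Seller's Problem}\label{sec:model}
There are $n\geq2$ items. The valuation $z$ is uniform on $\prod_i[c_i,C_i]$, where $c_i\geq0$, $b_i>0$ and $C_i=c_i+b_i$. We use the coordinates $x_i=z_i-c_i$, so that $x\in X=\prod_i[0,b_i]$. We write $r_+=\max(r,0)$ and $\one=(1,\dots,1)$.

A mechanism assigns to each valuation a payment and an allocation $q\geq0$ with $\sum_iq_i\leq1$. The buyer's utility is quasilinear. As usual \cite{Roc87}, we identify an incentive compatible and individually rational mechanism with its utility function $u$. These functions form the set $\mathcal U$ of all $u:X\to[0,\infty)$ that have, at every point, a subgradient $q\geq0$ with $\sum_iq_i\leq1$. The allocation is $\nabla u$ almost everywhere, and uniqueness always refers to $u$. The \emph{exclusion region} is $\{u=0\}$. We say that there is \emph{no exclusion} if it has measure zero.

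The expected revenue is $J(u)/|X|$, where, by the divergence theorem (cf.\ \cite{DDT17}),
\begin{equation}\label{eq:J}
J(u):=\int_X(z\cdot\nabla u-u)\,dx=\int_Xu\,d\mu .
\end{equation}
The signed measure $\mu$ has volume density $-(n+1)$. It has surface density $C_i$ on the \emph{upper facet} $\{x_i=b_i\}$ and $-c_i$ on the facet $\{x_i=0\}$. Identity \eqref{eq:J} holds for every Lipschitz function $u$.

For $n=2$, the representation in the next lemma is due to Pavlov \cite{Pav11}.

\begin{lemma}\label{lem:hat}
For each $u\in\mathcal U$ there is a convex nondecreasing $\hat u:\mathbb R^n\to\mathbb R$ such that $\hat u(x+t\one)=\hat u(x)+t$, $\hat u\leq u$ on $X$, and $\hat u=u$ on the upper facets. An optimal $u$ exists. Every optimal $u$ satisfies $u(0)=0$ and $u=\hat u_+$. Any two optimal mechanisms have the same exclusion region up to a null set.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:a}.
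\end{proof}

\section{Exploring The Two-Item Setting}\label{sec:two}
In this section $n=2$, $\{i,j\}=\{1,2\}$, $B=b_1b_2$, and $\delta=x_1-x_2\in I=[-b_2,b_1]$. By Lemma~\ref{lem:hat}, an optimal utility has the form $u_w(x)=(x_2+w(\delta))_+$. Here $w$ belongs to the set $\mathcal W$ of convex functions on $I$ with slopes in $[0,1]$. Each $w\in\mathcal W$ can be written uniquely as
\[
w(\delta)=w(-b_2)+\int_I(\delta-t)_+\,\lambda(dt),
\]
where $\lambda$ is a probability measure on $I$, possibly with atoms at the end points.

On the diagonal $\{x\in X:x_1-x_2=\delta\}$, the coordinate $x_2$ runs from $(-\delta)_+$ to $\min(b_2,b_1-\delta)$. Let $L(\delta)$ be the length of this range. The function $x_2+w(\delta)$ equals $v(\delta)$ at the upper end and $-\eta(\delta)$ at the lower end, where
\[
v(\delta)=\min(b_2,b_1-\delta)+w(\delta),\qquad \eta(\delta)=L(\delta)-v(\delta)=-(-\delta)_+-w(\delta).
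\]
The surface densities of $\mu$ at these ends are $\bar c(\delta)$ and $-\underline c(\delta)$. Here $\bar c=C_2$ for $\delta<b_1-b_2$ and $\bar c=C_1$ otherwise, while $\underline c=c_1$ for $\delta<0$ and $\underline c=c_2$ otherwise. The $w$ supplied by Lemma~\ref{lem:hat} has $v\geq0$.

\begin{lemma}\label{lem:iron}
Let $w\in\mathcal W$ have $v\geq0$. Then $u_w$ is optimal if and only if there is a measurable function $\nu$ on $I$ with
\begin{equation}\label{eq:nu}
\nu=\underline c+3\eta\ \text{ where }\eta>0,\qquad 0\leq\nu\leq\underline c\ \text{ where }\eta=0,\qquad \nu=0\ \text{ where }\eta<0,
\end{equation}
such that $g:=\bar c-\underline c-3L+\nu$ satisfies $\int_Ig=0$, and every point of $\supp\lambda$ maximizes
$G_1(t):=\int_I(\delta-t)_+\,g(\delta)\,d\delta$ over $I$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:a}.
\end{proof}

This is a form of Pavlov's ironing conditions, and $-G_1'$ plays the role of the virtual valuation function of \cite{TRN}. The freedom in $\nu$ on $\{\eta=0\}$ is needed for mechanisms without exclusion.

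\subsection{Optimal mechanisms on an arbitrary rectangle}
For $s\leq b_i$, define
\[
R_i(s)=\tfrac12(s+c_i-c_j)\bigl[(b_i-s)^2-(b_i-b_j-s)_+^2\bigr].
\]
For $s\geq0$ this is $s+c_i-c_j$ times the area of $\{x\in X:x_i-x_j>s\}$. It is thus a revenue curve for selling an upgrade from item $j$ to item $i$. We have
\begin{equation}\label{eq:Rprime}
R_i'(s)=\min(b_i-s,b_j)\Bigl(\max\Bigl\{\frac{b_i-s}2,\ b_i-s-\frac{b_j}2\Bigr\}-s-c_i+c_j\Bigr).
\end{equation}
Put
\[
s_i=\min\Bigl\{b_i,\ \max\Bigl\{\frac{b_i+2(c_j-c_i)}3,\ \frac{2b_i-b_j+2(c_j-c_i)}4\Bigr\}\Bigr\},\qquad \rho_i=R_i(s_i).
\]
Then $R_i'>0$ on $(-\infty,s_i)$, $R_i'<0$ on $(s_i,b_i)$, and $R_i'(s_i)=R_i'(b_i)=0$. Also, $s_i=b_i$ if and only if $C_i\leq c_j$.

Given $\delta_1,\delta_2\geq0$ and $a_1,a_2\in[0,1]$, consider the menu that contains the null option and, for $i=1,2$, the two options
\begin{equation}\label{eq:menu}
\begin{array}{ll}
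(q_i,q_j)=(a_i,1-a_i)&\text{at the price }a_i(c_i+\delta_i)+(1-a_i)c_j,\\[2pt]
(q_i,q_j)=(1,0)&\text{at the price }c_i+a_i\delta_i+(1-a_i)s_i .
\end{array}
\end{equation}
These coincide if $a_i=1$. Otherwise the buyer prefers the second exactly when $x_i-x_j>s_i$.\footnote{When a lottery is present, the figure captions of \cite{TRN} quote $c+s_i$ as the price of item $i$. The price that induces the partition drawn there is the one in \eqref{eq:menu}.} To these parameters we attach the piecewise cubic functions
\[
\Gamma_i(t)=R_i(t)+\frac{c_j}2(\delta_i-t)_+^2+\frac{a_i}2(\delta_i-t)_+^3,\qquad t\leq b_i .
\]
We now specify two choices of the parameters (see Figure~\ref{fig}).

\paragraph{The triangular candidate.}
Let $\Delta=R_1((s_1)_+)-R_2((s_2)_+)-(c_1-c_2)B$.
\begin{itemize}
\item If $2c_2\Delta\geq B^2$, let $(\delta_1,\delta_2)=(B/c_2,0)$.
\item If $-2c_1\Delta\geq B^2$, let $(\delta_1,\delta_2)=(0,B/c_1)$.
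\item Otherwise, let $(\delta_1,\delta_2)$ be the unique positive solution of
\begin{equation}\label{eq:tri}
c_2\delta_1+c_1\delta_2+\tfrac32\delta_1\delta_2=B,\qquad
\delta_1^2(c_2+\delta_2)-\delta_2^2(c_1+\delta_1)=2\Delta .
\end{equation}
\end{itemize}
In all three cases let $a_i=\delta_j/(\delta_1+\delta_2)$.

To see that the third case is well defined, note that the first equation describes a decreasing curve with tangent $(c_1+\frac32\delta_1,-c_2-\frac32\delta_2)$. In this direction, the left side of the second equation has derivative
\[
(\delta_1+\delta_2)\bigl(2c_1c_2+2c_1\delta_2+2c_2\delta_1+\tfrac32\delta_1\delta_2\bigr)>0 .
\]
Its limits at the two ends of the curve are $-B^2/c_1$ and $B^2/c_2$, which are infinite when the denominator vanishes.

\paragraph{The quadrilateral candidate.}
For $-s_2<\sigma<s_1$, let $\sigma_1=\sigma$ and $\sigma_2=-\sigma$. The numbers $P_i=R_i'(\sigma_i)$ and $Q_i=\rho_i-R_i(\sigma_i)$ are positive. Define
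\begin{equation}\label{eq:quad}
m_i=\max\Biggl\{\frac{2P_i}{c_j+\sqrt{c_j^2+6P_i}},\ \frac{6Q_i}{P_i+\sqrt{P_i^2+6c_jQ_i}}\Biggr\},\qquad
h_j=\frac23\Bigl(\frac{P_i}{m_i}-c_j\Bigr),
\end{equation}
and let $\delta_i=\sigma_i+m_i$ and $a_i=h_j/m_i$. We call $\sigma$ \emph{admissible} if
\[
h_1-h_2=\sigma\qquad\text{and}\qquad a_1+a_2>1 .
\]

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.05,font=\footnotesize]
\draw (0,0) rectangle (5,4);
\filldraw[fill=gray!30] (0,0)--(1.3,0)--(0,1)--cycle;
\draw (1.9,0)--(5,3.1) (0,1.6)--(2.4,4);
\node[below] at (1.3,0) {$\delta_1$};\node[below] at (1.9,0) {$s_1$};
\node[left] at (0,1) {$\delta_2$};\node[left] at (0,1.6) {$s_2$};
\node at (4.1,.8) {$(1,0)$};\node at (.7,3.3) {$(0,1)$};\node at (2.4,2.2) {$(a_1,a_2)$};
\begin{scope}[xshift=6.5cm]
\draw (0,0) rectangle (5,4);
\filldraw[fill=gray!30] (0,0)--(1.4,0)--(1.1,.8)--(0,1.1)--cycle;
\draw (1.9,0)--(5,3.1) (0,1.6)--(2.4,4) (1.1,.8)--(4.3,4);
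\node[below] at (1.4,0) {$\delta_1$};\node[below] at (1.9,0) {$s_1$};
\node[left] at (0,1.1) {$\delta_2$};\node[left] at (0,1.6) {$s_2$};
\node at (1.05,1.05) {$h$};
\node at (4.1,.8) {$(1,0)$};\node at (.7,3.3) {$(0,1)$};
\node[rotate=45] at (3.2,2.1) {$(a_1,1-a_1)$};\node[rotate=45] at (1.9,2.55) {$(1-a_2,a_2)$};
\end{scope}
\end{tikzpicture}
\caption{The allocations of the triangular candidate (left) and the quadrilateral candidate (right), in the coordinates $x$. The exclusion region is shaded.}\label{fig}
\end{figure}

\begin{theorem}\label{thm:main}
Let $z\sim\mathrm{Unif}[c_1,c_1+b_1]\times[c_2,c_2+b_2]$, with $c_1,c_2\geq0$ and $b_1,b_2>0$. The optimal unit-demand mechanism is unique. Consider the following test on the triangular candidate:
\begin{equation}\label{eq:test}
\text{for each $i$ with $\delta_i>0$:}\qquad \delta_i\leq s_i\quad\text{and}\quad\max_{[-\delta_j,\delta_i]}\Gamma_i\leq\rho_i .\tag{T}
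\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{eq:test} holds, the optimal mechanism is the menu \eqref{eq:menu} of the triangular candidate.
\item[(b)] If \eqref{eq:test} fails, there is exactly one admissible $\sigma$. The optimal mechanism is the menu \eqref{eq:menu} of the quadrilateral candidate for this $\sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
The maximum in \eqref{eq:test} involves at most two cubic pieces, so it is found by solving quadratic equations. There is no exclusion if and only if \eqref{eq:test} holds and $\max(2c_2\Delta,-2c_1\Delta)\geq B^2$.
\end{remark}

\begin{remark}
Let $c_1=c_2=c$ and $b_1>b_2$. Then $\Delta=\frac2{27}(b_1^3-b_2^3)$ if $b_1\leq\frac32b_2$, and $\Delta=\frac1{16}b_2(2b_1-b_2)^2-\frac2{27}b_2^3$ otherwise. The condition $2c\Delta\geq B^2$ gives the two no-exclusion thresholds of \cite{TRN}. On $[1.26,2.26]^2$, the value $\sigma=0$ gives $\delta_i=20/63$ and $a_i=0.6615$, as in Example~1 of that paper. We do not rederive its ordering of the phases along the $c$-axis.
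\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: We compute $G_1$.} Define also $G_2(t)=\int_I(-\delta-t)_+\,g(\delta)\,d\delta$. Exchanging the items reflects $\delta$ and $\lambda$ and exchanges $G_1$ with $G_2$, so each statement below has a mirror image. Both functions are $C^1$, and $G_1''=g$ almost everywhere.

For Lipschitz $\phi$ we have $\int_I\phi\,(\bar c-\underline c-3L)\,d\delta=J(\phi(x_1-x_2))$. Evaluating $J$ for $\phi=1$, $\phi=\delta-t$ and $\phi=(\delta-t)_+$ gives
\begin{gather}
\int g=\int\nu-B,\qquad G_1(t)-G_2(-t)=(c_1-c_2)B+\int\delta\,\nu\,d\delta-t\int g,\label{eq:mom}\\
G_1(t)=R_1(t)+\int(\delta-t)_+\,\nu\,d\delta\qquad(0\leq t\leq b_1).\label{eq:GR}
\end{gather}
We draw two consequences.
\begin{enumerate}
\item[(F1)] Let $0\leq\delta_1\leq b_1$ and $-b_2\leq\sigma\leq\delta_1$. Suppose that $w=a_1(\delta-\delta_1)$ and $\nu=\underline c+3\eta$ on $(\sigma,\delta_1)$, and that $\nu=0$ on $(\delta_1,b_1)$. Then $G_1=\Gamma_1$ on $[\sigma,b_1]$.
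\item[(F2)] Let $(w,\nu)$ satisfy the conditions of Lemma~\ref{lem:iron}. If $e\in\supp\lambda$, $e>0$, and $\nu=0$ on $(e,b_1)$, then $e=s_1$.
\end{enumerate}
For (F1), the two functions agree on $[\delta_1,b_1]$, together with their derivatives, by \eqref{eq:GR}. For $t<\delta_i$, differentiation gives
\begin{equation}\label{eq:second}
\Gamma_i''(t)=\begin{cases}C_j-3b_j+3a_i(\delta_i-t)&\text{if }t<b_i-b_j,\\ C_i-3(b_i-t)+3a_i(\delta_i-t)&\text{if }t>b_i-b_j.\end{cases}
\end{equation}
Thus $\Gamma_1''=\bar c-3v=g$ almost everywhere on $(\sigma,\delta_1)$, which proves (F1). For (F2), we have $R_1(e)=G_1(e)\geq G_1\geq R_1$ on $[0,b_1]$. So $e=(s_1)_+$, and $e>0$ gives $e=s_1$.

We also restate \eqref{eq:quad}. Take any $\sigma_i<s_i$, $m_i>0$ and $h_j$, and let $\delta_i=\sigma_i+m_i$ and $a_i=h_j/m_i$. Then $\Gamma_i'(\sigma_i)=P_i-(c_j+\frac32h_j)m_i$. When this vanishes,
\[
a_i\leq1\iff\tfrac32m_i^2+c_jm_i\geq P_i,\qquad
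\Gamma_i(\sigma_i)\geq\rho_i\iff c_jm_i^2+2P_im_i\geq6Q_i .
\]
The two entries of the maximum in \eqref{eq:quad} are the positive values of $m_i$ that give equality. Hence \eqref{eq:quad} is equivalent to
\begin{equation}\label{eq:cs}
\Gamma_i'(\sigma_i)=0,\qquad a_i\leq1,\qquad\Gamma_i(\sigma_i)\geq\rho_i,\qquad(1-a_i)(\Gamma_i(\sigma_i)-\rho_i)=0 .
\end{equation}

\textbf{Step 2: Every optimal mechanism is either the triangular candidate, with \eqref{eq:test} satisfied, or the quadrilateral candidate for an admissible $\sigma$.} Let $u_w$ be optimal, with $v\geq0$ and with $\nu$ as in Lemma~\ref{lem:iron}. Then $\int\nu=B$. The function $\eta$ is concave and is largest at $0$. It satisfies $\eta(0)\geq0$ because $u_w(0)=0$, and $\eta=-v\leq0$ at both ends of $I$.

\emph{Step 2a: The case $\eta(0)=0$.} Since $\int\nu>0$, the interval $\{\eta=0\}$ has positive length. On it, $w'=1$ to the left of $0$ and $w'=0$ to the right of $0$. By convexity it lies on one side of $0$, and by symmetry we may assume that it is $[0,e]$. Then $w=0$ on $[-b_2,e]$ and $e=\min\supp\lambda$. By (F2), $e=s_1$ and $\lambda$ is the unit mass at $s_1$.

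Since $\nu\leq c_2$, we have $c_2>0$ and $\delta_1:=B/c_2\leq s_1$. Replace $\nu$ by the function that equals $c_2$ on $(0,\delta_1)$ and $0$ elsewhere, a choice also used in \cite{TRN}. This moves mass to the left. So it does not increase $G_1$ anywhere, and it keeps $G_1(s_1)=\rho_1$. By (F1), \eqref{eq:mom} and \eqref{eq:GR}, with $a_1=0$,
\begin{equation}\label{eq:noex}
G_1(t)=\Gamma_1(t)\quad(t\geq0),\qquad G_1(t)=R_2(-t)+(c_1-c_2)B+\frac{B^2}{2c_2}\quad(t\leq0).
\end{equation}
The inequality $G_1\leq\rho_1$ on $[-b_2,0]$ says that $2c_2\Delta\geq B^2$. On $[0,\delta_1]$ it completes \eqref{eq:test}. The mechanism is therefore the triangular candidate.

\emph{Step 2b: If $\eta(0)>0$, the boundary of the exclusion region has at most one corner inside $X$.} Now $\{\eta>0\}=(-\delta_2,\delta_1)$ with $0<\delta_i\leq b_i$, and $\eta<0$ outside $[-\delta_2,\delta_1]$. On $(-\delta_2,\delta_1)$ we have $g=\bar c-3v$. This function is nonincreasing to the left of $b':=b_1-b_2$ and nondecreasing to the right of $b'$.

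Suppose that $t_1<t_2$ both lie in $\supp\lambda\cap(-\delta_2,\delta_1)$. They are interior maximizers of $G_1$. Hence $g\leq0$ at points arbitrarily close to $t_1$ on its left, and at points arbitrarily close to $t_2$ on its right. By the monotonicity just noted, $g\leq0$ on $(t_1,t_2)\setminus\{b'\}$. Since $G_1'(t_1)=G_1'(t_2)=0$, it follows that $g=0$ there. If $t_1<b'$, then $w'=0$ just to the right of $t_1$, which contradicts $t_1\in\supp\lambda$. Otherwise $w'=1$ just to the left of $t_2$, which contradicts $t_2\in\supp\lambda$.

So $(-\delta_2,\delta_1)$ contains at most one point of $\supp\lambda$. By (F2), the only possible point of $\supp\lambda$ in $[\delta_1,b_1]$ is $s_1$, and the only one in $[-b_2,-\delta_2]$ is $-s_2$. This recovers the bound of \cite{WT14} on the menu size.

\emph{Step 2c: No corner.} Suppose that $w$ is affine on $[-\delta_2,\delta_1]$. Since $w(-\delta_2)=-\delta_2$ and $w(\delta_1)=0$, its slope is $a_1=\delta_2/(\delta_1+\delta_2)\in(0,1)$. So $\lambda$ has atoms at both $-s_2$ and $s_1$, and $\delta_i\leq s_i$. The exclusion region is a triangle, whose area and centroid give
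\begin{equation}\label{eq:trimom}
\int\nu=c_2\delta_1+c_1\delta_2+\tfrac32\delta_1\delta_2,\qquad
2\int\delta\,\nu\,d\delta=\delta_1^2(c_2+\delta_2)-\delta_2^2(c_1+\delta_1).
\end{equation}
By \eqref{eq:mom} and \eqref{eq:GR}, the conditions $\int g=0$ and $G_1(-s_2)=G_1(s_1)$ are the equations \eqref{eq:tri}. Thus the mechanism is the triangular candidate. Since $\max G_i=\rho_i$, (F1) gives \eqref{eq:test}.

\emph{Step 2d: One corner.} Suppose that $\sigma\in\supp\lambda\cap(-\delta_2,\delta_1)$. Let $1-a_2<a_1$ be the slopes of $w$ to the left and right of $\sigma$. Then $a_1+a_2>1$ and $a_i\in(0,1]$. Let $h$ be the point with $h_1-h_2=\sigma$ and $h_2+w(\sigma)=0$. With $m_i=\delta_i-\sigma_i$, we have $h_j=a_im_i$.

By (F1), $G_i=\Gamma_i$ on $[\sigma_i,b_i]$. Since $\sigma_i$ maximizes $G_i$, we have $\Gamma_i'(\sigma_i)=0$. This gives $R_i'(\sigma_i)>0$, so $\sigma_i<s_i$. Next, $\Gamma_i(\sigma_i)\geq\Gamma_i(s_i)\geq\rho_i$. Finally, if $a_i<1$, then $\lambda$ has further mass on that side. In that case $s_i\geq\delta_i$ is also a maximizer of $G_i$, and $\Gamma_i(\sigma_i)=\rho_i$. Thus \eqref{eq:cs} holds, $\sigma$ is admissible, and the mechanism is the quadrilateral candidate.

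\textbf{Step 3: If \eqref{eq:test} holds, the triangular candidate is optimal.} Since $\delta_i\leq b_i$, the first option in \eqref{eq:menu} gives nonnegative utility on the facet $\{x_i=b_i\}$. So $v\geq0$.

If $\delta_2=0$, take $\nu$ as in Step~2a. Then \eqref{eq:noex}, \eqref{eq:test} and $2c_2\Delta\geq B^2$ show that $s_1$ maximizes $G_1$. The case $\delta_1=0$ is symmetric.

If $\delta_1,\delta_2>0$, then \eqref{eq:tri} and \eqref{eq:trimom} give $\int g=0$ and $G_1(-s_2)=G_1(s_1)=\rho_1$. We have $G_1\leq\rho_1$ on $[-\delta_2,\delta_1]$ by \eqref{eq:test}, and outside that interval because $G_i=R_i$ on $[\delta_i,b_i]$. In each case Lemma~\ref{lem:iron} applies.

\textbf{Step 4: If $\sigma$ is admissible, the quadrilateral candidate is optimal.} By \eqref{eq:cs} and $a_1+a_2>1$, we have $a_i\in(0,1]$. So $h_1,h_2>0$ and $\delta_i=h_i+(1-a_i)m_i>0$. Let $e_i=\min(\delta_i,b_i)$. Call side $i$ \emph{short} if $\sigma_i\geq b_i-b_j$, or equivalently $b_i-h_i\leq b_j-h_j$. At least one side is short.

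We claim that
\begin{equation}\label{eq:short}
\Gamma_i''(\sigma_i+)=C_i-3(b_i-h_i)\leq0\qquad\text{if side $i$ is short.}
\end{equation}
The equality is \eqref{eq:second}, which also shows that $\Gamma_i''$ is nondecreasing on $(\sigma_i,e_i)$. If the inequality failed, we would have $\Gamma_i'>0$ on $(\sigma_i,e_i]$. Since $\Gamma_i'(b_i)\leq R_i'(b_i)=0$, this forces $e_i=\delta_i$. Then $\rho_i\leq\Gamma_i(\sigma_i)<\Gamma_i(\delta_i)=R_i(\delta_i)$, which is impossible.

It follows from \eqref{eq:short} that $h_1<b_1$ and $h_2<b_2$. If side $i$ is not short, then side $j$ is, and $\Gamma_i''(\sigma_i+)=C_j-3(b_j-h_j)\leq0$ as well. So for both $i$, \eqref{eq:second} shows that $\Gamma_i$ is concave on an initial part of $[\sigma_i,e_i]$ and convex on the rest; either part may be trivial. Since $\Gamma_i'(\sigma_i)=0$, the maximum of $\Gamma_i$ on this interval is attained at an end point. Moreover, $\Gamma_i$ is nonincreasing on the whole interval if $\Gamma_i'(e_i)\leq0$.

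Suppose that $\delta_i>s_i$. Then $\Gamma_i'(e_i)\leq R_i'(e_i)\leq0$, so $\Gamma_i(\sigma_i)\geq\Gamma_i(s_i)>\rho_i$, and \eqref{eq:cs} gives $a_i=1$. Therefore either $a_i<1$ and $\delta_i\leq s_i$, or $a_i=1$ and $\delta_i=h_i$. In both cases $\delta_i\leq b_i$, so $v\geq0$ as in Step~3.

The measure $\lambda$ of the menu thus has masses $1-a_2$, $a_1+a_2-1$ and $1-a_1$ at $-s_2$, $\sigma$ and $s_1$. Also $\{\eta>0\}=(-\delta_2,\delta_1)$. Take $\nu$ as in \eqref{eq:nu}. By (F1), $G_i=\Gamma_i$ on $[\sigma_i,b_i]$, and \eqref{eq:mom} gives $\int g=-G_1'(\sigma_1)-G_2'(\sigma_2)=0$.

On $[\delta_i,b_i]$ we have $\Gamma_i=R_i\leq\rho_i\leq\Gamma_i(\sigma_i)$. With the end point property, this shows that $\sigma_i$ maximizes $G_i$ on $[\sigma_i,b_i]$. By \eqref{eq:cs}, so does $s_i$ when $a_i<1$. Since $G_1(t)-G_2(-t)$ is constant, Lemma~\ref{lem:iron} applies.

\textbf{Step 5: Uniqueness.} The exclusion region of the triangular candidate is a triangle or a null set. That of a quadrilateral candidate has a fourth corner $h$, which determines $\sigma$. So Step~2 and Lemma~\ref{lem:hat} show that the optimal mechanism is unique. Part~(a) is Step~3. If \eqref{eq:test} fails, an admissible $\sigma$ exists by Step~2, and there is only one by Step~4 and uniqueness.
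\end{proof}

\subsection{The possible structures}
Theorem~\ref{thm:main} yields simple conditions that involve no equation solving.

\begin{corollary}\label{cor:conditions}
\begin{enumerate}
\item[(i)] If $\min(C_1,C_2)\geq3\min(b_1,b_2)$, the triangular candidate is optimal.
\item[(ii)] If $2c_1\leq C_2$ and $2c_2\leq C_1$, the optimal mechanism is deterministic.
\item[(iii)] If $2c_1>C_2$ and $2c_2>C_1$, it is deterministic if and only if it has no exclusion.
\item[(iv)] It sells two different nondegenerate lotteries only if $2c_1>C_2$, $2c_2>C_1$ and $\min(C_1,C_2)<3\min(b_1,b_2)$.
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix~\ref{app:a}.
\end{proof}

The range in (ii) contains the one treated in \cite[Sec.~4]{TRN}. Up to exchanging the items, the five structures of that paper are the following. In each of them, both items are sold outright with positive probability.
\begin{center}
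\begin{tabular}{cllc}
Structure&Case of Theorem~\ref{thm:main}&Exclusion region&Lotteries\\\hline
A&(b), $a_1=a_2=1$&rectangle&0\\
B&(b), exactly one $a_i<1$&trapezoid&1\\
C&(b), $a_1,a_2<1$&quadrilateral&2\\
D&(a), $\delta_1\delta_2>0$&triangle&1\\
E&(a), $\delta_1\delta_2=0$&null&0
\end{tabular}
\end{center}
Let B$^\circ$, D$^\circ$ and E$^\circ$ be the versions of B, D and E in which only one item is sold outright with positive probability.

\begin{corollary}\label{cor:structures}
If $c_1<C_2$ and $c_2<C_1$, the optimal mechanism has one of the structures A--E. On an arbitrary rectangle it has one of these structures or one of B$^\circ$, D$^\circ$, E$^\circ$. Each of the last three occurs.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:a}.
\end{proof}

\begin{remark}
On $[1,2]\times[0,1]$, every buyer prefers item~1, and the best price for item~1 alone serves everyone. Yet the optimal mechanism, which has structure B$^\circ$, excludes some buyers. Numerically, it sells item~1 at $1.075$, and sells at $0.966$ a lottery that substitutes item~2 with probability $0.213$. The inferior item is used only to degrade the superior one.
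\end{remark}

\section{On Extending to More Than Two Items}\label{sec:n}
Let $n\geq2$ be arbitrary, let $c_i=c$ for all $i$, and put $\kappa=n+1$. Suppose that item $i$ is offered at the price $c+b_i-y_i$. Define
\begin{equation}\label{eq:ell}
\ell_k(t)=\bigl(\min\{b_k,\ b_k-y_k+t\}\bigr)_+,\qquad \Pi_i(t)=\prod_{k\neq i}\ell_k(t),\qquad\beta(t)=\kappa-\#\{k:y_k<t\}.
\end{equation}

\begin{theorem}\label{thm:n}
Let $z\sim\mathrm{Unif}\prod_{i=1}^n[c,c+b_i]$, with $0\leq c\leq\min_ib_i$. The system
\begin{equation}\label{eq:foc}
\int_0^{y_i}\beta(t)\Pi_i(t)\,dt=b_i\Pi_i(y_i)+c\,\Pi_i(0),\qquad i=1,\dots,n,
\end{equation}
has exactly one solution in $\prod_i(0,b_i)$. The unique optimal unit-demand mechanism offers item $i$ at the price $c+b_i-y_i$ and uses no lotteries.
\end{theorem}

\begin{remark}
The bound on $c$ cannot be raised for all $n$ at once. Indeed, on $[c,c+1]^2$ we have $\Delta=0$, so Corollary~\ref{cor:conditions}(iii) requires a lottery for every $c>1$. For $n\geq3$ and equal $b_i$, the exact threshold of \cite{HKN25} is larger than ours. Our proof also shows, for any $c\geq0$, that a solution of \eqref{eq:foc} in $\prod_i(0,b_i)$ with $\kappa\min_iy_i\geq2c$ gives the optimal mechanism.
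\end{remark}

The proof rests on an inequality, which we state in the generality needed for induction. A \emph{configuration} $(K,y,t_0,T)$ consists of a set $K\subseteq\{1,\dots,n\}$, a vector $y\in\mathbb R^K$, and numbers $t_0<T$. We use \eqref{eq:ell} with $k$ ranging over $K$, keeping $\kappa=n+1$. Let
\[
\Xi_t=\prod_{k\in K}\bigl[-t,\ b_k-\max(y_k,t)\bigr].
\]
This box, which may be empty, has volume $\Pi(t)=\prod_{k\in K}\ell_k(t)$. For $K=\emptyset$ it is a point of volume $1$. For $t>y_k$, let $\Xi_t^k$ be its facet $\{\xi_k=b_k-t\}$. For continuous $\varphi:\mathbb R^K\to\mathbb R$, define
\[
N(\varphi)=\int_{t_0}^T\Bigl(\kappa\int_{\Xi_t}\varphi-\sum_{k:\,y_k<t}b_k\int_{\Xi_t^k}\varphi\Bigr)dt-c\int_{\Xi_{t_0}}\varphi .
\]
In particular, $N(1)=\int_{t_0}^T\beta\Pi\,dt-c\,\Pi(t_0)$. For $j\in K$ and $r<y_j$, let
\[
\Lambda_j(r)=\frac1{\Pi_j(y_j)}\Bigl(\int_r^{y_j}\beta\Pi_j\,dt-c\,\Pi_j(r)\Bigr).
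\]
Let $\tau$ be the smallest of the numbers $T$ and $y_k$, $k\in K$. We call the configuration \emph{good} if there is an $r\in[t_0,\tau)$ such that
\begin{enumerate}
\item[(G1)] $\kappa(\tau-r)\geq2c$, and $y_k\leq r+b_k$ for all $k\in K$;
\item[(G2)] $\Lambda_j(r)\geq b_j$ for all $j\in K$ with $y_j<T$.
\end{enumerate}
Under (G1) we have $\ell_k(t)>0$ for $t>r$, so $\Lambda_j$ is well defined. We write $\av_S\varphi$ for the average of $\varphi$ over $S$.

\begin{lemma}\label{lem:slice}
\begin{enumerate}
\item[(i)] Assume (G1). If $k\neq j$ and $y_k\geq y_j$, then $\Lambda_j(r)$ does not decrease when $y_k$ is lowered to a value in $[y_j,y_k]$, or when $k$ is deleted from $K$.
\item[(ii)] In a good configuration, $N(\varphi)\geq N(1)\av_{\Xi_T}\varphi$ for every continuous nondecreasing $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
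\textbf{Step 1: A solution exists.} Let $f_i(y)$ be the left side of \eqref{eq:foc} minus the right side. It is continuous on the box $\prod_i[b_i/\kappa,b_i]$. If $y_i=b_i/\kappa$, then $f_i\leq0$, because $\beta\leq\kappa$ and $\Pi_i$ is nondecreasing.

Now let $y_i=b_i$. For almost every $t\in(0,y_i)$, exactly $\beta(t)-2$ indices $k\neq i$ have $y_k>t$, and each of them has $\ell_k(t)\geq t$. Hence $(t\Pi_i)'\leq(\beta-1)\Pi_i$, and
\[
\int_0^{b_i}\beta\Pi_i\geq b_i\Pi_i(b_i)+\int_0^{b_i}\Pi_i>b_i\Pi_i(b_i)+b_i\Pi_i(0).
\]
Since $b_i\geq c$, we get $f_i>0$. Each $f_i$ thus has opposite weak signs on the two facets of the box normal to direction $i$. By the Poincar\'e--Miranda theorem the $f_i$ have a common zero, and it has $0<y_i<b_i$.

\textbf{Step 2: Every solution has $\kappa\min_iy_i\geq2c$.} Let $y_i$ be the smallest coordinate. On $[0,y_i]$ we have $\beta=\kappa$, and $\Pi_i$ is convex, being a product of positive increasing affine functions. So
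\[
\tfrac12\kappa y_i\bigl(\Pi_i(0)+\Pi_i(y_i)\bigr)\geq b_i\Pi_i(y_i)+c\,\Pi_i(0)\geq c\bigl(\Pi_i(0)+\Pi_i(y_i)\bigr).
\]

\textbf{Step 3: Every solution gives an optimal mechanism.} Let $h=b-y$. The prices induce the utility $u^*(x)=\max_i(x_i-h_i)_+$. Let $Z=\prod_i[0,h_i]$ and $D_i=\{x\in X:u^*(x)=x_i-h_i\}$. These sets cover $X$, and their overlaps are $|\mu|$-null. Take any $u\in\mathcal U$. Since $\mu\leq0$ off the upper facets, Lemma~\ref{lem:hat} gives
\[
J(u)-J(u^*)\leq\sum_i\int_{D_i}(\hat u-u^*)\,d\mu .
\]

Fix $i$, let $K$ be the set of all other items, and consider the configuration $(K,(y_k)_{k\in K},0,y_i)$. It satisfies (G1) with $r=0$, by Step~2. When all $n$ items are included, \eqref{eq:foc} says that $\Lambda_j(0)=b_j$. Deleting $i$ and using Lemma~\ref{lem:slice}(i) gives (G2). So the configuration is good. Also, $N(1)=b_i\Pi(y_i)$ by \eqref{eq:foc}.

On $D_i$ use the coordinates $t=x_i-h_i\in[0,y_i]$ and $\xi_k=x_k-t$ for $k\in K$. The section of $D_i$ at level $t$ is $\Xi_t$. Moreover, $\hat u(x)-u^*(x)=\hat u(x-t\one)=:\varphi(\xi)$ is a nondecreasing function of $\xi$ alone. Let $E(t)=\int_{\Xi_t}\varphi$. For almost every $t$, the derivative $E'(t)$ is the integral of $\varphi$ over all the facets $\{\xi_k=-t\}$, minus its integral over the facets $\Xi_t^k$ with $y_k<t$. The definition of $\mu$ therefore gives
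\begin{align*}
\int_{D_i}\varphi\,d\mu&=(c+b_i)E(y_i)-\int_0^{y_i}\Bigl(\kappa E(t)-\sum_{k:\,y_k<t}b_k\int_{\Xi_t^k}\varphi+cE'(t)\Bigr)dt\\
&=b_iE(y_i)-N(\varphi)=N(1)\av_{\Xi_{y_i}}\varphi-N(\varphi).
\end{align*}
This is nonpositive by Lemma~\ref{lem:slice}(ii). Hence $J(u)\leq J(u^*)$.

\textbf{Step 4: Uniqueness.} Let $u=\hat u_+$ be optimal. Its exclusion region is closed and convex, so it equals $Z$ by Lemma~\ref{lem:hat}. Thus $\hat u=0$ on the facet $\{x_i=h_i\}$ of $Z$, that is, $\varphi=0$ on $\Xi_0$. By monotonicity, $\varphi\leq0$ on $\{\xi:\xi_k\leq h_k\text{ for all }k\}$. The convex function $\varphi$ attains its maximum over this set at an interior point, so it vanishes on the whole set. Hence $u=u^*$ on each $D_i$. Since every solution of \eqref{eq:foc} gives an optimal mechanism, the solution is unique too.
\end{proof}

\section{Conclusion and Future Work}\label{sec:end}
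Theorem~\ref{thm:main} completes the solution of the two-item unit-demand problem for independent uniform valuations on nonnegative intervals. Theorem~\ref{thm:n} shows that the posted price regime of \cite{TRN} persists for any number of items.

For $n\geq3$ and unequal $b_i$, we have not found the largest $c$ for which item pricing is optimal. Unequal minimum values also remain open for $n\geq3$, because Step~3 of the proof of Theorem~\ref{thm:n} uses the common value of $c$ to combine the boundary terms into one derivative.

\appendix
\section{Proofs from Section~\ref{sec:model} and Section~\ref{sec:two}}\label{app:a}

\begin{proof}[Proof of Lemma~\ref{lem:hat}]
For each point $p$ of an upper facet $\{x_i=b_i\}$, take a feasible subgradient of $u$ at $p$. Raise its $i$th coordinate until the coordinates sum to $1$, and call the result $q^p$. Since $x_i\leq p_i$ on $X$, we still have $u(x)\geq u(p)+q^p\cdot(x-p)$ on $X$. The supremum $\hat u$ of these affine functions has the stated properties.

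Every $u\in\mathcal U$ is smallest at $0$, and $J(u-u(0))=J(u)+u(0)|X|$. The set $\{u\in\mathcal U:u(0)=0\}$ is compact in the uniform norm, and $J$ is continuous by \eqref{eq:J}. So an optimal $u$ exists, and every optimal $u$ has $u(0)=0$.

Next, $\hat u_+\in\mathcal U$ and $\hat u_+\leq u$, with equality on the upper facets. Hence
\[
J(\hat u_+)-J(u)\geq(n+1)\int_X(u-\hat u_+)\,dx,
\]
and an optimal $u$ equals $\hat u_+$. In particular, $\one\cdot\nabla u$ is almost everywhere the indicator of $\{u>0\}$. The average of two optimal utilities is optimal, so the average of their two indicators is again an indicator almost everywhere. The two indicators therefore agree almost everywhere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iron}]
Define the concave functional
\[
F(w)=\int_I\Bigl(\bar c\,v-3\int_0^L(v-r)_+\,dr-\underline c\,(v-L)_+\Bigr)d\delta .
\]
Integrating \eqref{eq:J} along diagonals gives the same expression for $J(u_w)$, except that $\bar c\,v_+$ replaces $\bar c\,v$. So $F(w)\leq J(u_w)$, with equality if $v\geq0$. By Lemma~\ref{lem:hat}, $\max_{\mathcal W}F=\max_{\mathcal U}J$. Hence, for $v\geq0$, the utility $u_w$ is optimal if and only if $w$ maximizes $F$.

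Let $\mathcal G$ be the set of functions $g$ allowed by \eqref{eq:nu}. These are exactly the measurable selections from the superdifferential of the integrand with respect to $v$. By dominated convergence, the derivative of $F$ at $w$ in the direction $\tilde w-w$ is $\min_{g\in\mathcal G}\int g\,(\tilde w-w)$. So $w$ maximizes $F$ if and only if
\[
\sup_{\tilde w\in\mathcal W}\ \min_{g\in\mathcal G}\int g\,(\tilde w-w)\leq0 .
\]
Both sets are convex, $\mathcal G$ is weakly compact in $L^2(I)$, and the integral is affine and continuous in each argument. The minimax theorem \cite{Sio58} therefore lets us exchange the supremum and the minimum. The condition becomes: for some $g\in\mathcal G$, the function $w$ maximizes
\[
\int g\,\tilde w=\tilde w(-b_2)\int g+\int G_1\,d\tilde\lambda
\]
over $\mathcal W$. Here $\tilde w(-b_2)$ is an arbitrary real number and $\tilde\lambda$ is an arbitrary probability measure on $I$. The lemma follows.
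\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conditions}]
In case (b) of Theorem~\ref{thm:main}, \eqref{eq:short} gives $C_i\leq3\min(b_1-h_1,b_2-h_2)$ for a short side $i$. Since $h_1,h_2>0$, this proves (i). We next establish three facts.

(1) \emph{If $2c_j\leq C_i$, $a_i<1$ and $\delta_i\leq s_i$, then $\Gamma_i''(t)<0$ for $b_i-b_j<t<\delta_i$.} If such a $t$ exists, then $b_i-b_j<s_i$. Also $s_i<b_i$, because $c_j<C_i$. So \eqref{eq:Rprime} gives $3(b_i-s_i)=2(C_i-c_j)\geq C_i$. By \eqref{eq:second}, $\Gamma_i''(t)<C_i-3(b_i-\delta_i)\leq0$.

(2) \emph{In case (b), $2c_j\leq C_i$ implies $a_i=1$.} Otherwise $\delta_i\leq s_i$. Then $\Gamma_i''<0$ on the part of $(\sigma_i,\delta_i)$ to the right of $b_i-b_j$, by (1). The same holds on the part to the left, since $\Gamma_i''(\sigma_i+)\leq0$ and $a_i>0$. So $R_i'(\delta_i)=\Gamma_i'(\delta_i)<0$, which contradicts $\delta_i\leq s_i$.

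(3) \emph{In case (b), if side $i$ is short and $2c_j>C_i$, then $a_i<1$.} Otherwise $\delta_i=h_i<b_i$, and $\Gamma_i''=C_i-3(b_i-h_i)\leq0$ on $(\sigma_i,\delta_i)$. So $R_i'(h_i)\leq0$. But \eqref{eq:Rprime} gives
\[
2R_i'(h_i)=(b_i-h_i)\bigl(3(b_i-h_i)-2(C_i-c_j)\bigr)\geq(b_i-h_i)(2c_j-C_i)>0 .
\]

Part (iii) follows from (3), since in case (a) a lottery is sold exactly when there is exclusion. Part (iv) follows from (2) and (i). For (ii), by (2) it remains to rule out case (a) with $\delta_1,\delta_2>0$. There, (1) for $i=1,2$ shows that $G_1$ is strictly concave on $[-\delta_2,\delta_1]$. This contradicts $G_1'(-\delta_2)=-R_2'(\delta_2)\leq0\leq R_1'(\delta_1)=G_1'(\delta_1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structures}]
In the optimal menu, item $i$ is sold outright with positive probability unless $a_i<1$ and $s_i=b_i$. The last equality means $C_i\leq c_j$, which holds for at most one $i$. This proves the first claim, and shows that A has no degenerate version.

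Suppose that C had one, with $C_i\leq c_j$. Corollary~\ref{cor:conditions}(iv) gives $2c_i>C_j\geq C_i+b_j$, so $c_i>b_1+b_2$. Then $\min(C_1,C_2)=C_i>3\min(b_1,b_2)$, contrary to the same corollary.

It remains to give examples. On $[c,c+1]\times[0,1]$ with $c\geq1$, we have $s_1<0$, $s_2=1$, $\rho_2=0$ and $\Delta=-c/2$. The triangular candidate has $(\delta_1,\delta_2)=(0,1/c)$, and
\[
2\Gamma_2(t)=(t-c)(1-t)^2+c(1/c-t)^2\qquad(0\leq t\leq1/c).
\]
For $c=2$ this is at most $(t-\frac32)(1-t)^2<0$. So \eqref{eq:test} holds and the structure is E$^\circ$. For $c=1$ it equals $t(1-t)^2$, so \eqref{eq:test} fails. Then $\sigma<s_1<0$, so side~2 is short. Facts (2) and (3) above give $a_1=1$ and $a_2<1$, and the structure is B$^\circ$.

On $[3,6]\times[2,3]$, Corollary~\ref{cor:conditions}(i) applies. Here $s_1=3/4$, $s_2=b_2$, $\Delta=1/16$ and $B=3$, so the structure is D$^\circ$.
\end{proof}

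\section{Proofs from Section~\ref{sec:n}}\label{app:b}

\begin{proof}[Proof of Lemma~\ref{lem:slice}(i)]
On $[r,y_j]$, the index $k$ does not affect $\beta$. It enters $\Lambda_j(r)$ only through the factor
\[
\ell_k(t)/\ell_k(y_j)=1-\alpha(y_j-t),\qquad\alpha=1/(b_k-y_k+y_j).
\]
Lowering $y_k$ lowers $\alpha$, and deleting $k$ sets $\alpha=0$. Let $W(t)$ be the product of the other factors of $\Pi_j(t)/\Pi_j(y_j)$. It is nonnegative and nondecreasing. Then
\[
-\frac{\partial\Lambda_j(r)}{\partial\alpha}=\int_r^{y_j}\beta(t)W(t)(y_j-t)\,dt-cW(r)(y_j-r)\geq W(r)(y_j-r)\Bigl(\frac12\int_r^{y_j}\beta-c\Bigr).
\]
Here we used Chebyshev's integral inequality for the nonincreasing functions $\beta$ and $y_j-t$. Finally, $\int_r^{y_j}\beta\geq\kappa(\tau-r)\geq2c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slice}(ii)]
We use induction on $|K|$. For $K=\emptyset$ the two sides are equal. Let $K\neq\emptyset$. By mollifying and subtracting a constant, we may assume that $\varphi$ is smooth and $\av_{\Xi_T}\varphi=0$. We must show that $N(\varphi)\geq0$. We use repeatedly that the average of $\varphi$ over a box, possibly a degenerate one, does not decrease when the end points of its sides increase.

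\textbf{Step 1: We cut $N$ into a core and slices.} Let $t_-(\xi)=\max_k(-\xi_k)$, $t_+(\xi)=\min_k(b_k-\xi_k)$, and $O(y)=\{\xi:\xi_k\leq b_k-y_k\text{ for all }k\}$. Then $\Xi_t=\{\xi\in O(y):t_-\leq t\leq t_+\}$. By Fubini's theorem, $N(\varphi)=\int_{O(y)}\varphi\gamma\,d\xi$, where
\[
\gamma=\kappa\,\bigl|[t_-,t_+]\cap[t_0,T]\bigr|-c\,1\{t_-\leq t_0\leq t_+\}-\sum_kb_k\,1\{\max(t_-,t_0)\leq t_+=b_k-\xi_k\leq T\}.
\]
The density $\gamma$ does not depend on $y$.

For $s\in[0,\infty]$, let $y_k^s=\max\{y_k,\min(y_k+s,T)\}$. As $s$ grows, $O(y^s)$ shrinks from $O(y)$ to the \emph{core} $O(y^\infty)$. Classify the other points of $O(y)$ by the value of $s$ at which they leave and the coordinate responsible. This gives
\begin{equation}\label{eq:cut}
N(\varphi)=\int_{O(y^\infty)}\varphi\gamma+\sum_{j:\,y_j<T}\int_0^{T-y_j}S_{j,s}(\varphi)\,ds,
\end{equation}
where $S_{j,s}(\varphi)$ is the integral of $\varphi\gamma$ over the facet $\{\xi_j=b_j-y_j-s\}$ of $O(y^s)$.

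\textbf{Step 2: The core term is nonnegative.} This term is the functional $N$ of the configuration $(K,y^\infty,t_0,T)$, whose notation we use in this step. Its last box $\Xi_T$ is the same as before. With $E(t)=\int_{\Xi_t}\varphi$, the term equals $\kappa\int_{t_0}^TE\,dt-cE(t_0)$. We have $E(T)=0$, and $E(t)\geq0$ for $t\leq T$. If $\Pi(t_0)=0$, we are done.

Suppose that $\Pi(t_0)>0$, so that $\ell_k>0$ and $\ell_k'=1$ on $(t_0,T)$. We claim that $E$ is a concave function of $\Pi$. Let $\omega=\sum_k1/\ell_k$ and $\pi_k=1/(\omega\ell_k)$. Let $\varphi_k$ and $\varphi_{kl}$ be the averages of $\varphi$ over the faces $\{\xi_k=-t\}$ and $\{\xi_k=\xi_l=-t\}$ of $\Xi_t$. Then $E'/\Pi'=\sum_k\pi_k\varphi_k$. Differentiating, and using $\partial_k\varphi\geq0$, we get
\[
\pi_k'=\omega\pi_k\sum_{l\neq k}\pi_l(\pi_l-\pi_k),\qquad\varphi_k'\leq\omega\sum_{l\neq k}\pi_l(\varphi_{kl}-\varphi_k).
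\]
By symmetry, $\sum_{k\neq l}\pi_k\pi_l(\pi_k-\pi_l)\varphi_{kl}=0$. Therefore
\[
\Bigl(\sum_k\pi_k\varphi_k\Bigr)'\leq\omega\sum_{k\neq l}\pi_k\pi_l(1+\pi_k-\pi_l)(\varphi_{kl}-\varphi_k)\leq0,
\]
because $\varphi_{kl}\leq\varphi_k$. This proves the claim. Since $\Pi$ is convex in $t$, it follows that
\[
E(t)\geq\frac{\Pi(T)-\Pi(t)}{\Pi(T)-\Pi(t_0)}E(t_0)\geq\frac{T-t}{T-t_0}E(t_0).
\]
Hence $\kappa\int_{t_0}^TE\,dt\geq\frac12\kappa(T-t_0)E(t_0)\geq cE(t_0)$, by (G1) for the original configuration.

\textbf{Step 3: Each slice gives a good configuration.} Fix $j$ and $0<s<T-y_j$. Define
\[
\tilde K=K\setminus\{j\},\qquad\tilde y=(y_k^s)_{k\in\tilde K},\qquad\tilde T=y_j+s,\qquad\tilde t_0=\max(t_0,\tilde T-b_j).
\]
We mark the objects of this configuration with a tilde, and take $\tilde r=r+s$. We have $\tilde t_0\leq\tilde r$ because $y_j\leq r+b_j$. Also $\tilde\tau=\tau+s$ and $y_k^s\leq y_k+s\leq\tilde r+b_k$. So (G1) holds.

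Let $\Lambda_l^s$ be the function $\Lambda_l$ computed from $(K,y^s)$. Consider any $l\in K$ with $y_l\leq y_j$. To obtain $y^s$ from $y$, first add $s$ to every coordinate, and then lower some coordinates to values that are still at least $T>y_l+s$. The first operation only translates the variable $t$, and part~(i) covers the second. Hence
\begin{equation}\label{eq:shift}
\Lambda_l^s(r+s)\geq\Lambda_l(r)\geq b_l .
\end{equation}
The indices $l\in\tilde K$ with $y_l^s<\tilde T$ are those with $y_l<y_j$. For them, deleting $j$ preserves \eqref{eq:shift}, again by part~(i). So (G2) holds.

\textbf{Step 4: Each slice term is nonnegative.} Let $\tilde\varphi$ be the restriction of $\varphi$ to $\{\xi_j=b_j-\tilde T\}$. On this hyperplane, the constraint $-\xi_j\leq t\leq b_j-\xi_j$ reads $\tilde T-b_j\leq t\leq\tilde T$. The formula for $\gamma$ then gives
\[
S_{j,s}(\varphi)=\tilde N(\tilde\varphi)+c\,1\{\tilde t_0>t_0\}\int_{\tilde\Xi_{\tilde t_0}}\tilde\varphi-b_j\int_{\tilde\Xi_{\tilde T}}\tilde\varphi .
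\]
Apply the induction hypothesis to the first term and the comparison of averages to the second. We obtain
\[
S_{j,s}(\varphi)\geq S_{j,s}(1)\,\av_{\tilde\Xi_{\tilde T}}\tilde\varphi .
\]
Both factors are nonnegative. For the first,
\[
S_{j,s}(1)\geq\tilde\Pi(\tilde T)\bigl(\Lambda_j^s(\tilde t_0)-b_j\bigr)\geq0,
\]
because $\Lambda_j^s$ is nonincreasing, $\tilde t_0\leq r+s$, and \eqref{eq:shift} holds with $l=j$. For the second, note that $\tilde T<T$ and $\max(y_k^s,\tilde T)\leq\max(y_k,T)$. So every end point of a side of the box $\{b_j-\tilde T\}\times\tilde\Xi_{\tilde T}$ is at least the corresponding end point for $\Xi_T$. The average of $\varphi$ over this box is therefore at least $\av_{\Xi_T}\varphi=0$.

All the terms in \eqref{eq:cut} are nonnegative, which completes the induction.
\end{proof}

\end{document}
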